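\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\ls}{\lesssim}
\newcommand{\mc}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof for the damped Euler--Riesz equations]{A short proof of global well-posedness for the pressureless damped Euler--Riesz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi and Jung that small perturbations of a constant state generate unique global classical solutions of the pressureless damped Euler--Riesz equations on $\R^d$ and $\T^d$. The physical energy controls the low frequencies, and one quadratic form with constant coefficients controls the rest. The nonlinear terms then require only crude cubic bounds, of the kind used for local existence, which we also prove. The same estimate leads to algebraic decay in the whole space and to exponential decay on the torus. An example shows that the exponential decay previously asserted in the whole space can fail.
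\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for a pressureless fluid with linear friction and repulsive Riesz interaction on $\om=\R^d$ or $\T^d$:
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho u-\rho\nabla\Lambda^{\alpha-d}(\rho-1).
\end{aligned}
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $\Lambda=(-\Delta)^{1/2}$. We always assume $d\ge1$ and $\max\{d-2,0\}<\alpha<d$, that is,
\[
0<\sigma:=\frac{d-\alpha}{2}<\min\Big\{1,\frac d2\Big\}.
\]

Without friction and background, the system arises as a mean-field limit of Newtonian particles \cite{Ser20}, and its local theory is due to Choi and Jeong \cite{CJe22}. Choi and Jung \cite{CJ23} proved that \eqref{ER} is globally well-posed near $(1,0)$ in Sobolev spaces. They use density-weighted norms together with weighted cross terms at every order of differentiation, and they rely on an adaptation of \cite{CJe22} for local existence. On $\R^d$, Chi, Shou, and Xu \cite{CSX} later reached critical Besov regularity and obtained the decay rates of the fractional heat equation. Their proof uses a Littlewood--Paley decomposition, an effective velocity at low frequencies, and frequency-localized Lyapunov functionals at high frequencies. Our aim is to prove the theorem of \cite{CJ23}, including the construction of the solution, without these devices.

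In terms of $h=\rho-1$, the problem reads
\begin{equation}\label{ERh}
\begin{aligned}
&\pa_t h+\nabla\cdot u+\nabla\cdot(hu)=0,\\
&\pa_t u+u\cdot\nabla u+u+\nabla\Lambda^{-2\sigma}h=0,
\end{aligned}
\qquad (h,u)|_{t=0}=(h_0,u_0).
\end{equation}
As in \cite{CJ23}, we work in the space $X^m$ with norm
\[
\|(h,u)\|_{X^m}^2:=\|h\|_{H^m}^2+\|u\|_{H^{m+\sigma}}^2+\|h\|_{\dot H^{-\sigma}}^2 .
\]
On $\T^d$, the condition $\int h\,dx=0$ is part of the definition of $X^m$.

\begin{theorem}\label{thm1}
Let $\om=\R^d$ or $\T^d$, and let $m>\frac d2+1$ be real. There is $\e_1>0$ such that, whenever $(h_0,u_0)\in X^m$ and $\|(h_0,u_0)\|_{X^m}<\e_1$, the problem \eqref{ERh} has exactly one solution in $\mc(\R_+;X^m)$. This solution satisfies $|h|\le\frac12$ and
\[
\sup_{t\ge0}\|(h,u)(t)\|_{X^m}\le C\|(h_0,u_0)\|_{X^m}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{CJ23}, where $m>\frac d2+2$.

Both earlier proofs absorb the nonlinear terms into a time-integrated dissipation. The dissipation of the density degenerates at low frequencies, so every term has to be arranged to fit it. We avoid this step. In the unknown $U=(2\sqrt\rho-2,u)$, we exhibit one quadratic form $F$, with constant coefficients and no small parameter, such that
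\begin{equation}\label{idea}
\frac{d}{dt}F(U)+F(U)\le C\|U\|_{Y^m}^3 .
\end{equation}
Here $Y^m$ is essentially $X^m$. The form $F$ controls the frequencies $|\xi|\ge1$. The other frequencies need no dissipation, because the physical energy already bounds them for all time. Since the full norm is allowed on the right of \eqref{idea}, we only have to check that no derivative is lost, and one elementary commutator estimate suffices for that.

The ingredients have known origins. The unknown $\sqrt\rho$ is a case of the symmetrization of \cite{MUK86}, which was applied to the damped Euler equations in \cite{STW03}. Choi, Jung, and Lee \cite{CJL} observed, for the undamped Euler--Riesz system without background, that this unknown gives the top-order cancellation in $H^m\times H^{m+\sigma}$. The cross term in $F$ is a compensating term in the sense of \cite{SK85}, as are those in \cite{CJ23,CSX}. Controlling a high norm by a low one through an inequality like \eqref{idea} is the method of nonlinear damping estimates from the stability theory of shock waves \cite{MZ05,Zum}. What we add is the choice of $F$ and its combination with the physical energy.

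The same estimate reduces the large-time behavior to a question about low frequencies.

\begin{theorem}\label{thm2}
If $\e_1$ is small enough, depending only on $\om,\alpha,m$, then the solution in Theorem \ref{thm1} decays as follows.
\begin{enumerate}
\item[(i)] (Whole space case) Suppose that $(h_0,u_0)\in\dot H^{-s-\sigma}\times\dot H^{-s}$ for some $0<s<\frac d2$. Then, for each $r\in[-s,0]$,
\[
\|(h,u)(t)\|_{X^m}^2\le C_0(1+t)^{-\frac{s}{1-\sigma}},\qquad
\|h(t)\|_{\dot H^{r-\sigma}}^2+\|u(t)\|_{\dot H^{r}}^2\le C_0(1+t)^{-\frac{s+r}{1-\sigma}},
\]
with $C_0$ independent of $t$.
\item[(ii)] (Periodic case) There is $\mu>0$ such that $\|(h,u)(t)\|_{X^m}^2\le Ce^{-\mu t}\|(h_0,u_0)\|_{X^m}^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $1-\sigma\le s\le\frac\alpha2$, \cite[Theorem 1.2]{CJ23} states that
\[
\|(h,u)\|_{X^m}^2+\|h\|_{\dot H^{\sigma-1}}^2+\|u\|_{\dot H^{2\sigma-1}}^2
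\]
decays with exponent $\min\{\frac s\sigma,\frac{s+2\sigma-1}{1-\sigma}\}$. This follows from (i). If $\sigma\le\frac12$, take $r=2\sigma-1$. If $\sigma>\frac12$, the first norm controls the other two, and $\frac{s}{1-\sigma}>\frac s\sigma$. In view of \cite{CSX}, we claim no novelty on $\R^d$ for the lower regularity or for rates of fractional heat type.
\end{remark}

\begin{remark}
The same theorem of \cite{CJ23} also asserts exponential decay on $\R^d$ when $\frac\alpha2\ge s>2+d-\alpha$. That assertion does not hold; Proposition \ref{noexp} gives a counterexample.
\end{remark}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\om)$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Constants $C$, and those implicit in $\ls$, $\approx$, and $O(\cdot)$, depend only on $\om,\alpha,m$ and the exponents in the statement at hand. On $\T^d$, integrals in $\xi$ are sums over the dual lattice, and homogeneous multipliers of nonzero degree vanish at $\xi=0$. We denote by $P_N$ the Fourier projection onto $\{|\xi|<N\}$, and put $P=P_1$. From now on $m>\frac d2+1$ is fixed.

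Section \ref{sec_pre} contains the product and commutator estimates and the energy law. Theorem \ref{thm1} is proved in Section \ref{sec_gwp}. Section \ref{sec_lt} contains the proof of Theorem \ref{thm2} and the counterexample.

\section{Preliminaries}\label{sec_pre}

The following estimates are standard; the third is an elementary relative of the Kato--Ponce inequality \cite{KP88}.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[(i)] $\|P(fg)\|+\|P\Lambda^{-\sigma}(fg)\|\ls\|f\|\,\|g\|$.
\item[(ii)] If $r>\frac d2$ and $0\le k\le r$, then $\|fg\|_{H^k}\ls\|f\|_{H^r}\|g\|_{H^k}$.
\item[(iii)] Let $r>\frac d2+1$ and $0<k\le r$. Let $A$ be a Fourier multiplier whose symbol is $\mc^1$ away from the origin and satisfies $|A(\xi)|+|\xi||\nabla A(\xi)|\ls|\xi|^k$. Then
\[
\|A(f\pa_jg)-f\pa_jAg\|\ls\|f\|_{H^r}\|g\|_{H^k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $|\widehat{fg}|\ls\|f\|\,\|g\|$ and $2\sigma<d$.

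For (ii), write $\xi=\zeta+\eta$. Distinguishing whether or not $|\zeta|\le|\eta|$, we find
\[
\la\xi\ra^k\ls\la\eta\ra^k+\la\zeta\ra^r\la\eta\ra^{k-r}.
\]
Multiply by $|\hat f(\zeta)||\hat g(\eta)|$ and apply Young's inequality $L^1*L^2\subset L^2$. The two $L^1$ norms that occur are bounded by Cauchy--Schwarz, since $\la\cdot\ra^{-r}\in L^2$.

In (iii), the Fourier transform of the commutator is a constant times
$\int (A(\xi)-A(\eta))\,\eta_j\hat f(\zeta)\hat g(\eta)\,d\eta$.
If $|\zeta|\le|\eta|/2$, the mean value theorem gives $|A(\xi)-A(\eta)||\eta|\ls|\zeta||\eta|^k$. Otherwise $|\xi|,|\eta|\le3|\zeta|$, and the same quantity is $\ls|\zeta|^k|\eta|$. Hence
\[
|A(\xi)-A(\eta)||\eta|\ls\la\zeta\ra\la\eta\ra^k+\la\zeta\ra^r\la\eta\ra^{k+1-r}.
\]
We conclude as in (ii), now using $\la\cdot\ra^{1-r}\in L^2$.
\end{proof}

Next comes the usual energy law. Throughout the paper we set
\[
W:=(\Lambda^{-\sigma}h,u).
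\]

\begin{proposition}\label{energy}
If $(h,u)\in\mc([0,T];X^m)$ solves \eqref{ERh} and $|h|\le\frac12$, then
\[
\|W(t)\|^2+2\int_0^t\|u(\tau)\|^2\,d\tau\le3\|W(0)\|^2,\qquad 0\le t\le T.
\]
\end{proposition}

\begin{proof}
By the equations, $\pa_tW\in\mc([0,T];L^2)$ and $\pa_t\rho\in\mc([0,T];L^\infty)$. We may therefore compute
\[
\frac{d}{dt}\int_\om\rho|u|^2\,dx=-2\int_\om\rho|u|^2\,dx-2\la\rho u,\nabla\Lambda^{-2\sigma}h\ra,
\qquad
\frac{d}{dt}\|\Lambda^{-\sigma}h\|^2=2\la\rho u,\nabla\Lambda^{-2\sigma}h\ra .
\]
Add, integrate in time, and use $\frac12\le\rho\le\frac32$.
\end{proof}

\section{Global well-posedness near the constant state}\label{sec_gwp}

\subsection{Reformulation and nonlinear estimates}\label{ssec_ref}

Write $\rho=(1+\frac n2)^2$, so that $h=n+\frac14n^2$. For $U=(n,u)$, the system becomes
\begin{equation}\label{ERn}
\pa_tU=LU-Q(U),
\end{equation}
where
\[
LU:=-\big(\nabla\cdot u,\ u+\nabla\Lambda^{-2\sigma}n\big),\qquad
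Q(U):=u\cdot\nabla U+Q_1(U),\qquad
Q_1(U):=\Big(\tfrac12n\nabla\cdot u,\ \tfrac14\nabla\Lambda^{-2\sigma}(n^2)\Big).
\]
Define Hilbert spaces $Y^0$ and $Y^k$, $k>0$, by
\begin{align*}
\|U\|_{Y^0}^2&:=\|P\Lambda^{-\sigma}n\|^2+\|Pu\|^2+\|n\|^2+\|\Lambda^\sigma u\|^2,\\
\|U\|_{Y^k}^2&:=\|U\|_{Y^0}^2+\|\Lambda^kn\|^2+\|\Lambda^{k+\sigma}u\|^2 .
\end{align*}
Then $\|U\|_{Y^k}\approx\|n\|_{H^k}+\|\Lambda^{-\sigma}n\|+\|u\|_{H^{k+\sigma}}$ for $k\ge0$. Thus $Y^m$ is $X^m$ with an equivalent norm, except that no condition on the mean is imposed on $\T^d$. The operator $L:Y^1\to Y^0$ is bounded, and integration by parts gives
\begin{equation}\label{Ldiss}
\la LU,U\ra_{Y^0}=-\|Pu\|^2-\|\Lambda^\sigma u\|^2\le0 .
\end{equation}

By Lemma \ref{tools} (i) and (ii), the map $(n,u)\mapsto(n+\frac14n^2,u)$ is smooth on $Y^m$, and its differential at $0$ is the identity. By the inverse function theorem, it maps an open neighborhood $\mathcal O$ of $0$ diffeomorphically onto another one. Shrinking $\mathcal O$, we have
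\begin{equation}\label{equiv}
\|(h,u)\|_{Y^m}\approx\|U\|_{Y^m}\quad\mbox{and}\quad|n|,|h|\le\tfrac12\qquad\mbox{for }U\in\mathcal O.
\end{equation}
For continuous curves in $\mathcal O$, the equations \eqref{ERh} and \eqref{ERn} are equivalent by the chain rule. Indeed, either one makes the density $\mc^1$ in $(x,t)$, because $m-1>\frac d2$.

The first lemma provides the low-order bounds and uniqueness.

\begin{lemma}\label{low}
Let $U_1,U_2\in Y^m$, $V=U_1-U_2$, and $R=\|U_1\|_{Y^m}+\|U_2\|_{Y^m}$. Then
\[
\|Q(U_1)-Q(U_2)\|_{Y^0}\ls R\|V\|_{Y^1}
\quad\mbox{and}\quad
|\la Q(U_1)-Q(U_2),V\ra_{Y^0}|\ls R\|V\|_{Y^0}^2 .
\]
\end{lemma}

\begin{proof}
Write $V=(\nu,w)$ and $\frac12(U_1+U_2)=(n,u)$. Since $Q$ is quadratic, $Q(U_1)-Q(U_2)=(f,g)$ with
\[
f=u\cdot\nabla\nu+\tfrac12\nu\nabla\cdot u+w\cdot\nabla n+\tfrac12n\nabla\cdot w,\qquad
g=u\cdot\nabla w+w\cdot\nabla u+\tfrac12\nabla\Lambda^{-2\sigma}(n\nu).
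\]
At low frequencies, move the derivatives off $V$ by $\varphi\pa_j\psi=\pa_j(\varphi\psi)-\psi\pa_j\varphi$. As $P\nabla$ and $P\nabla\Lambda^{-\sigma}$ are bounded on $L^2$, Lemma \ref{tools} (i) gives
\[
\|P\Lambda^{-\sigma}f\|+\|Pg\|\ls R\|V\|_{Y^0}.
\]
This settles the terms containing $P$ in both claims. Lemma \ref{tools} (ii) gives $\|f\|+\|\Lambda^\sigma g\|\ls R\|V\|_{Y^1}$, which proves the first claim.

For the second, we have $\la u\cdot\nabla\nu+\frac12\nu\nabla\cdot u,\nu\ra=0$ and $\la n\nabla\cdot w,\nu\ra+\la\nabla(n\nu),w\ra=0$. Therefore
\[
\la f,\nu\ra+\la\Lambda^\sigma g,\Lambda^\sigma w\ra
=\la w\cdot\nabla n,\nu\ra+\la\Lambda^\sigma(w\cdot\nabla u),\Lambda^\sigma w\ra+\la\Lambda^\sigma(u\cdot\nabla w),\Lambda^\sigma w\ra .
\]
The first two terms are $O(R\|V\|_{Y^0}^2)$, by $\|\nabla n\|_{L^\infty}\ls R$ and Lemma \ref{tools} (ii) with $(k,r)=(\sigma,m+\sigma-1)$. By Lemma \ref{tools} (iii) with $(k,r)=(\sigma,m)$, the third equals $-\frac12\int_\om(\nabla\cdot u)|\Lambda^\sigma w|^2\,dx+O(R\|w\|_{H^\sigma}^2)$, so it obeys the same bound.
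\end{proof}

At top order we use the map and the quadratic forms
\[
\mathcal AU=(a,v,b):=\big(\Lambda^mn,\ \Lambda^{m+\sigma}u,\ -\Lambda^{m+2\sigma-2}\nabla\cdot u\big),
\]
\[
E(U):=\|a\|^2+\|v\|^2,\qquad K(U):=\la a,b\ra,\qquad F:=E+K.
\]
The map $\mathcal A:Y^m\to L^2$ is bounded because $0<m+2\sigma-1<m+\sigma$. Note that $\|U\|_{Y^m}^2=\|U\|_{Y^0}^2+E(U)$. We write $E'(U)[V]$ for the derivative of $E$ at $U$ in the direction $V$, and likewise for $K$ and $F$.

To justify differentiating these forms along solutions, fix a radial $\chi\in\mc_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball. Let $S_N$ be the multiplier with symbol $\chi(\xi/N)$.

\begin{lemma}\label{top}
Let $U\in Y^m$ and $S=S_N$. Then, uniformly in $N\ge1$,
\begin{enumerate}
\item[(i)] $E'(SU)[SLU]=-2\|\Lambda^{m+\sigma}Su\|^2$ and $F'(SU)[SLU]\le-F(SU)$;
\item[(ii)] $|E'(SU)[SQ(U)]|+|K'(SU)[SQ(U)]|\ls\|U\|_{Y^m}^3$.
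\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $(a,v,b)=\mathcal ASU$ and $R=\|U\|_{Y^m}$.

(i) We have
\[
\mathcal ASLU=-\big(\Lambda^{-\sigma}\nabla\cdot v,\ v+\nabla\Lambda^{-\sigma}a,\ b+a\big),\qquad b=-\Lambda^{\sigma-2}\nabla\cdot v.
\]
Hence
\[
E'(SU)[SLU]=-2\|v\|^2,\qquad K'(SU)[SLU]=\|\Lambda^{-1}\nabla\cdot v\|^2-\la a,b\ra-\|a\|^2 .
\]
Add these and use $\|\Lambda^{-1}\nabla\cdot v\|\le\|v\|$.

(ii) We treat the two parts of $Q$ in turn.

\medskip
\noindent$\diamond$ (The transport term) The entries of $\mathcal AS$ satisfy the hypothesis of Lemma \ref{tools} (iii) uniformly in $N$, with $r=m+\sigma$ and with $k=m$, $m+\sigma$, and $m+2\sigma-1$, respectively. Thus
\[
\|\mathcal AS(u\cdot\nabla U)-u\cdot\nabla(a,v,b)\|\ls R^2 .
\]
Up to $O(R^3)$, the contributions of $u\cdot\nabla U$ to $E'$ and $K'$ are therefore
\[
\int_\om u\cdot\nabla(a^2+|v|^2)\,dx\quad\mbox{and}\quad\int_\om u\cdot\nabla(ab)\,dx.
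\]
Both are $O(R^3)$ after an integration by parts.

\medskip
\noindent$\diamond$ (The term $Q_1$) By Lemma \ref{tools} (iii) with $A=S\Lambda^m$ and $k=r=m$,
\begin{align*}
E'(SU)[SQ_1(U)]&=\la a,S\Lambda^m(n\nabla\cdot u)\ra+\la S\Lambda^mu,S\Lambda^m(n\nabla n)\ra\\
&=\int_\om n\,\nabla\cdot(a\,S\Lambda^mu)\,dx+O(R^3),
\end{align*}
which is again $O(R^3)$ after an integration by parts. Finally,
\[
K'(SU)[SQ_1(U)]=-\tfrac12\la S\Lambda^{m+\sigma-1}(n\nabla\cdot u),\Lambda^{-1}\nabla\cdot v\ra+\tfrac14\la a,S\Lambda^m(n^2)\ra .
\]
This is $O(R^3)$ by Lemma \ref{tools} (ii) with $r=m$ and $k\in\{m+\sigma-1,m\}$.
\end{proof}

\subsection{Local well-posedness}

The two lemmas allow us to run Friedrichs' method, much as for symmetric hyperbolic systems; compare \cite[Chapter 16]{Tay}.

\begin{proposition}\label{local}
There is $T_0>0$ such that, if $\|U_0\|_{Y^m}\le1$, then \eqref{ERn} has a solution $U\in\mc([0,T_0];Y^m)$ with $U(0)=U_0$. For any $T>0$, a solution in $\mc([0,T];Y^m)$ belongs to $\mc^1([0,T];Y^0)$ and is determined by its initial value.
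\end{proposition}

\begin{proof}
The last sentence follows from Lemma \ref{low}, \eqref{Ldiss}, and Gr\"onwall's lemma.

For existence, let $N\ge1$ and consider
\[
\pa_tU_N=LU_N-P_NQ(U_N),\qquad U_N(0)=P_NU_0 .
\]
All the $Y^k$ norms are equivalent on $P_NY^0$, so by Lemma \ref{low} this is a locally Lipschitz ordinary differential equation in that space. Since $P_NU_N=S_NU_N=U_N$, we have
\[
E'(U_N)[P_NQ(U_N)]=E'(S_NU_N)[S_NQ(U_N)].
\]
Thus \eqref{Ldiss}, Lemma \ref{low} for the pair $U_N,0$, and Lemma \ref{top} give $\frac d{dt}\|U_N\|_{Y^m}^2\ls\|U_N\|_{Y^m}^3$. Consequently $U_N$ exists and satisfies $\|U_N\|_{Y^m}\le2$ on an interval $[0,T_0]$ independent of $N$ and $U_0$.

For $N'>N$, put $V=U_N-U_{N'}$. The operator $1-P_N:Y^m\to Y^0$ has norm at most $N^{-m}$. Hence $\|V(0)\|_{Y^0}\le N^{-m}$, and \eqref{Ldiss} and Lemma \ref{low} give
\[
\frac12\frac d{dt}\|V\|_{Y^0}^2\le-\la Q(U_N)-Q(U_{N'}),V\ra_{Y^0}+\la Q(U_N),(1-P_N)V\ra_{Y^0}\ls\|V\|_{Y^0}^2+N^{-m}.
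\]
So $U_N$ converges in $\mc([0,T_0];Y^0)$ and, by interpolation, in $\mc([0,T_0];Y^1)$. The limit $U$ is bounded and weakly continuous in $Y^m$. The first estimate of Lemma \ref{low} lets us pass to the limit in the integrated equation. Thus $U\in\mc^1([0,T_0];Y^0)$ solves \eqref{ERn}.

Finally, Lemma \ref{top} bounds $|\frac d{dt}E(S_NU)|$ uniformly in $N$, so $E(U(t))$ is Lipschitz in $t$. Then $\|U(t)\|_{Y^m}$ is continuous, and weak continuity in $Y^m$ improves to strong continuity.
\end{proof}

\subsection{The damping estimate}

We can now bound the whole norm in terms of the low frequencies of $W$.

\begin{proposition}\label{damp}
There is $\e_0\in(0,1]$ with the following property. Let $U\in\mc([0,T];Y^m)$ solve \eqref{ERn} with $\sup_{[0,T]}\|U\|_{Y^m}\le\e_0$, and assume $\int h(0)\,dx=0$ if $\om=\T^d$. Then $U$ takes values in $\mathcal O$, and for $0\le t\le T$,
\begin{equation}\label{key}
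\|U(t)\|_{Y^m}^2\ls e^{-t}\|U(0)\|_{Y^m}^2+\|PW(t)\|^2+\int_0^te^{-(t-\tau)}\|U(\tau)\|_{Y^m}^3\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\e_0$ so that $\mathcal O$ contains the closed ball of radius $\e_0$. By Lemma \ref{top},
\[
\frac d{dt}F(S_NU)+F(S_NU)\le C\|U\|_{Y^m}^3.
\]
Integrating and letting $N\to\infty$, we obtain
\begin{equation}\label{Fint}
F(U(t))\le e^{-t}F(U(0))+C\int_0^te^{-(t-\tau)}\|U(\tau)\|_{Y^m}^3\,d\tau .
\end{equation}

For $|\xi|\ge1$ we have $|\hat b|\le|\xi|^{\sigma-1}|\hat v|\le|\hat v|$. Therefore
\[
F((1-P)U)\ge\tfrac12E((1-P)U)\ge\tfrac14\|(1-P)U\|_{Y^m}^2 .
\]
For the low frequencies, note that $\|Ph\|\le\|P\Lambda^{-\sigma}h\|$; on $\T^d$ this uses the conservation of $\int h\,dx=0$. Since $n=h-\frac14n^2$, Lemma \ref{tools} (i) gives
\[
\|PU\|_{Y^m}\ls\|Pn\|+\|P\Lambda^{-\sigma}n\|+\|Pu\|\ls\|PW\|+\|n\|^2 .
\]
As $F(U)=F(PU)+F((1-P)U)$ and $F$ is a bounded form on $Y^m$, it follows that
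\[
\|U\|_{Y^m}^2\le4F(U)+C\|PU\|_{Y^m}^2\le4F(U)+C\|PW\|^2+C\e_0^2\|U\|_{Y^m}^2 .
\]
For small $\e_0$ the last term is absorbed, and \eqref{Fint} yields \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For small $\e_1$, the data correspond to some $U_0\in\mathcal O$ with $\|U_0\|_{Y^m}\ls\e_1$. Let $U$ be the maximal solution of \eqref{ERn} given by Proposition \ref{local}, and put $M(T)=\sup_{[0,T]}\|U\|_{Y^m}$. As long as $M(T)\le\e_0$, Propositions \ref{damp} and \ref{energy}, together with \eqref{equiv}, give
\[
M(T)^2\le C\|U_0\|_{Y^m}^2+CM(T)^3 .
\]
Decrease $\e_0$ so that $C\e_0\le\frac12$. Then $M(T)\le\e_0$ implies $M(T)\le C_*\|U_0\|_{Y^m}$, with $C_*\ge1$ independent of $T$.

Choose $\e_1$ so that $C_*\|U_0\|_{Y^m}\le\e_0/2$. By continuity, $M$ never reaches $\e_0$. Proposition \ref{local} therefore extends the solution by $T_0$ from every time of existence, so $U$ is global and $\sup_{t\ge0}\|U\|_{Y^m}\le C_*\|U_0\|_{Y^m}$. By Section \ref{ssec_ref}, $(n+\frac14n^2,u)\in\mc(\R_+;X^m)$ solves \eqref{ERh} and satisfies the stated bounds.

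Suppose that another solution in $\mc(\R_+;X^m)$ agrees with this one on $[0,t_*]$, where $t_*\ge0$. Since $U(t_*)$ lies in the open set $\mathcal O$, the other solution also corresponds to a solution of \eqref{ERn} slightly beyond $t_*$. By Proposition \ref{local}, the two agree there. By continuity they agree for all time. \qed

\section{Large-time behavior}\label{sec_lt}

Let $(h,u)$ be the solution just constructed, and put $\beta=1-\sigma$ and $W_0=W(0)$. We know that
\begin{equation}\label{small}
\sup_{t\ge0}\|U(t)\|_{Y^m}^2+\int_0^\infty\|u(\tau)\|^2\,d\tau\ls\e_1^2 .
\end{equation}
By \eqref{key}, it remains to estimate $PW$. We use the energy method in Fourier space \cite{UKS84}. Measuring the data in negative Sobolev norms follows \cite{GW12,CJ23}.

Write $\hat W=(z,\hat u)$ and $\omega=|\xi|^{-\sigma}\xi$, so that $|\omega|=|\xi|^\beta$. Then \eqref{ERh} reads
\begin{equation}\label{four}
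\pa_tz=-i\omega\cdot\hat u-i\omega\cdot\widehat{hu},\qquad
\pa_t\hat u=-\hat u-i\omega z-\widehat{u\cdot\nabla u}.
\end{equation}

\begin{lemma}\label{duh}
Let $\theta=1$ if $d=1$, and $\theta=0$ if $d\ge2$. For almost every $\xi$ with $0<|\xi|<1$,
\[
|\hat W(\xi,t)|\ls e^{-|\omega|^2t/6}|\hat W_0(\xi)|+|\omega|^\theta\int_0^te^{-|\omega|^2(t-\tau)/6}\|u(\tau)\|\,\|U(\tau)\|_{Y^m}\,d\tau .
\]
\end{lemma}

\begin{proof}
Put $\kappa=\operatorname{Re}(iz\,\omega\cdot\overline{\hat u})$ and $G=|\hat W|^2+\kappa$. Since $|\omega|\le1$, we have $\frac12|\hat W|^2\le G\le\frac32|\hat W|^2$. Along the linear part of \eqref{four},
\[
\pa_tG=-2|\hat u|^2+|\omega\cdot\hat u|^2-|\omega|^2|z|^2-\kappa\le-\tfrac12\big(|\hat u|^2+|\omega|^2|z|^2\big)\le-\tfrac13|\omega|^2G .
\]
So the linear propagator has norm at most $\sqrt3\,e^{-|\omega|^2t/6}$. By Cauchy--Schwarz, the nonlinear terms in \eqref{four} are $O(|\omega|^\theta\|u\|\,\|U\|_{Y^m})$. For $d=1$ this uses $u\pa_xu=\frac12\pa_x(u^2)$ and $|\xi|\le|\omega|$. Duhamel's formula finishes the proof.
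\end{proof}

\subsection{Whole space case: algebraic decay}

\subsubsection{Proof of Theorem \ref{thm2} (i)}
Set $p=s/\beta$ and $q=\theta+d/(2\beta)$, so that $q>\max\{1,p\}$. For $r\in[-s,0]$, put $\delta=-r/\beta\in[0,p]$. Scaling in $\xi$ gives
\[
\sup_{0<|\xi|<1}|\xi|^{2(r+s)}e^{-|\omega|^2t/3}\ls(1+t)^{-(p-\delta)},\qquad
\int_{|\xi|<1}|\xi|^{2r}|\omega|^{2\theta}e^{-|\omega|^2t/3}\,d\xi\ls(1+t)^{-(q-\delta)},
\]
where the integral converges because $r>-\frac d2$. Multiply the estimate of Lemma \ref{duh} by $|\xi|^r$ and take the $L^2$ norm over $|\xi|<1$. Minkowski's inequality, Cauchy--Schwarz in $\tau$, and \eqref{small} yield
\begin{equation}\label{lowdecay}
\|P\Lambda^rW(t)\|^2\le C_0(1+t)^{-(p-\delta)}+C_r\e_1^2\int_0^t(1+t-\tau)^{-(q-\delta)}\|U(\tau)\|_{Y^m}^2\,d\tau .
\end{equation}
Here $C_0$ may depend on $r$, $s$, and $\|W_0\|_{\dot H^{-s}}$, whereas $C_r$ is independent of $s$ and the data. We also have
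\begin{equation}\label{conv}
\int_0^t(1+t-\tau)^{-(q-\delta)}(1+\tau)^{-p}\,d\tau\le\frac{2^{q+1}}{q-1}(1+t)^{-(p-\delta)} .
\end{equation}
Indeed, both $q-\delta$ and $p$ are at least $p-\delta\ge0$, so the integrand is at most $(1+\frac t2)^{-(p-\delta)}(1+\min\{\tau,t-\tau\})^{-q}$.

First take $r=0$. Inserting \eqref{lowdecay} into \eqref{key} and using $e^{-t}\ls(1+t)^{-q}$, we get
\[
\|U(t)\|_{Y^m}^2\le C_0(1+t)^{-p}+C\e_1\int_0^t(1+t-\tau)^{-q}\|U(\tau)\|_{Y^m}^2\,d\tau .
\]
By \eqref{conv}, the finite quantity $Z(T)=\sup_{0\le t\le T}(1+t)^p\|U(t)\|_{Y^m}^2$ satisfies $Z(T)\le C_0+C\e_1Z(T)$, with $C$ independent of $s$ and the data. For small $\e_1$ this proves the first estimate.

For general $r$, \eqref{lowdecay} and \eqref{conv} now give the required bound on $P\Lambda^rW$. Since $r\le0$, the remaining part satisfies $\|(1-P)\Lambda^rW\|^2\le\|W\|^2\le C_0(1+t)^{-p}$. \qed

\subsubsection{Failure of exponential decay}

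\begin{proposition}\label{noexp}
Let $\om=\R^d$, $u_0=0$, and $\hat h_0(\xi)=\e|\xi|^{1/2}e^{-|\xi|^2}$ with $\e>0$ small. Then Theorem \ref{thm1} applies, $\int h_0\,dx=0$, and $h_0\in\dot H^{-s-\sigma}$ for all $0\le s\le\frac\alpha2$. However, there are no $C_0,\mu>0$ such that $\|(h,u)(t)\|_{X^m}^2\le C_0e^{-\mu t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The function $h_0$ is $\Lambda^{1/2}$ of a Gaussian. It is therefore smooth and $O(|x|^{-d-1/2})$, and its integral vanishes because $\hat h_0(0)=0$. The Sobolev conditions follow from the formula for $\hat h_0$ and $s+\sigma\le\frac d2$.

Suppose that the exponential bound holds. Let $\lambda=\frac12(1-\sqrt{1-4|\omega|^2})$, so that $\lambda(1-\lambda)=|\omega|^2$. Choose a ball $B$ centered at $\xi=0$ on which $|\omega|\le\frac12$ and $\lambda\le\mu/4$. By \eqref{four}, the function $y=(1-\lambda)z-i\omega\cdot\hat u$ satisfies
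\[
\pa_ty+\lambda y=-i\omega\cdot\big((1-\lambda)\widehat{hu}-\widehat{u\cdot\nabla u}\big).
\]
Hence, enlarging $C_0$ as needed,
\[
|\pa_t(e^{\lambda t}y)|\le C_0|\omega|e^{-3\mu t/4}\ \mbox{ on }B,\qquad
\|e^{\lambda t}y(t)\|_{L^2(B)}\le C_0e^{-\mu t/4}.
\]
Integrating over $t\in(0,\infty)$ gives $|y(\xi,0)|\le C_0|\omega|$ almost everywhere on $B$. Since $u_0=0$ and $\lambda\le\frac12$, this says that $|\hat h_0(\xi)|\le C_0|\xi|$ near the origin, which is false.
\end{proof}

\subsection{Periodic case: exponential decay}

\subsubsection{Proof of Theorem \ref{thm2} (ii)}
Only finitely many frequencies satisfy $0<|\xi|<1$, and Lemma \ref{duh} applies to each of them. At $\xi=0$ we have $z=0$ and $\pa_t\hat u+\hat u=O(\|u\|\,\|U\|_{Y^m})$. By Cauchy--Schwarz in $\tau$ and \eqref{small}, there is therefore $\mu\in(0,\frac12]$, depending only on the torus and $\sigma$, such that
\[
\|PW(t)\|^2\ls e^{-2\mu t}\|W_0\|^2+\e_1^2\int_0^te^{-2\mu(t-\tau)}\|U(\tau)\|_{Y^m}^2\,d\tau .
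\]
Together with \eqref{key}, this gives
\[
e^{2\mu t}\|U(t)\|_{Y^m}^2\le C\|U_0\|_{Y^m}^2+C\e_1\int_0^te^{2\mu\tau}\|U(\tau)\|_{Y^m}^2\,d\tau .
\]
If $C\e_1\le\mu$, Gr\"onwall's lemma and \eqref{equiv} prove the claim. \qed

\end{document}
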